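# A short proof of Osipov's characterization of the Baire property of $B_1(X)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov characterized the Tychonoff spaces $X$ for which the space $B_1(X)$ of Baire-one functions is Baire. We give a short, self-contained proof of the whole theorem, including its game version. The proof consists of one extension lemma, proved by an explicit formula, and one cycle of implications. Its tools are complete regularity, nested intervals and dominated convergence for series.

## 1. The theorem and its known proofs

As in [4], $X$ is a Tychonoff space. The space $B_1(X)\subseteq\mathbb R^X$ consists of the pointwise limits of sequences of continuous functions and carries the product topology. "Countable" includes finite, and $\omega=\{0,1,2,\dots\}$.

A *$\mathrm{Coz}_\delta$-set* is a countable intersection of cozero sets. A set $T\subseteq X$ is *strongly $\mathrm{Coz}_\delta$-disjoint* if there are pairwise disjoint sets $F_t\ni t$ $(t\in T)$ such that $\bigcup_{t\in B}F_t$ is a $\mathrm{Coz}_\delta$-set for every $B\subseteq T$. A disjoint sequence of finite sets is strongly $\mathrm{Coz}_\delta$-disjoint if its union is.

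A play of $\mathrm{Game}(X)$ is a sequence $S_0,S_1,\dots$ of pairwise disjoint finite, possibly empty, subsets of $X$. The starting set $S_0$ is arbitrary, player ONE chooses $S_1,S_3,\dots$, and player TWO chooses $S_2,S_4,\dots$. ONE wins if $S_1\cup S_3\cup\cdots$ is not strongly $\mathrm{Coz}_\delta$-disjoint. A strategy is winning if it wins every play that follows it.

**Theorem** (Osipov [4]). *For every Tychonoff space $X$ the following are equivalent.*

1. *$B_1(X)$ is meager.*
2. *There is a disjoint sequence $(\Delta_n)$ of nonempty finite subsets of $X$ such that $\sup_n\min_{x\in\Delta_n}|f(x)|<\infty$ for every $f\in B_1(X)$.*
3. *There is a disjoint sequence of nonempty finite subsets of $X$ with no strongly $\mathrm{Coz}_\delta$-disjoint subsequence.*
4. *ONE has a winning strategy in $\mathrm{Game}(X)$.*
5. *$B_1(X)$ is not Baire.*

*In particular, $B_1(X)$ is Baire if and only if every disjoint sequence of nonempty finite subsets of $X$ has a strongly $\mathrm{Coz}_\delta$-disjoint subsequence.*

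This solved the real-valued case of a problem of Banakh and Gabriyelyan [1]. It is the analogue of the Pytkeev–Tkachuk–van Douwen theorem on $C_p(X)$, in the form given by Pytkeev [7].

### Previous proofs

The difficult direction is that the subsequence condition makes $B_1(X)$ Baire.

The proof in [4] rests on an extension lemma derived from an insertion theorem and a separation theorem for Baire-one functions. It builds finite families of basic open sets by compactness, regroups them, and refines a system of $\mathrm{Coz}_\delta$-sets. A second recursion produces approximating Baire-one functions, whose limit must then be shown to be Baire-one.

The shortest later argument that I know is due to Gabriyelyan, Osipov and Reznichenko [2]. They prove that a locally convex space is Baire if it has a dense, relatively sequentially complete, $\kappa$-Fréchet–Urysohn linear subspace [2, Theorem 3.7]. They apply this to $C_p(X)\subseteq B_1(X)$. That application is immediate, but obtaining the difficult direction in this way requires:

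- the passage from the subsequence condition to Sakai's property $(\kappa)$ [5];
- Sakai's theorem that $(\kappa)$ makes $C_p(X)$ $\kappa$-Fréchet–Urysohn [8];
- a diagonalization theorem for $\kappa$-Fréchet–Urysohn vector spaces [2, Theorem 3.1];
- Saxon's characterization of Baire vector spaces, a quoted lemma on $K$-sequences, and results on Mackey null sequences [2, Sections 2 and 3].

That argument does not give the converse or the game condition.

### What is new

The contribution is the proof, which uses none of the results just listed. It rests on two observations.

- If $T$ is countable and strongly $\mathrm{Coz}_\delta$-disjoint, then a Baire-one function can be prescribed arbitrarily on $T$ and, *at the same time, summably on any countable set outside $T$*. Continuous functions converging to it can be written down directly.
- In the game, ONE can force the values on TWO's points to be summable, simply by assigning short intervals to those points.

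Together they give the difficult implication $(5)\Rightarrow(4)$ in a few lines. The game thus becomes a step of the proof, and a single cycle covers all five conditions. In particular, we need neither the theorem that nonmeager homogeneous spaces are Baire nor any criterion for a function to be Baire-one.

Some ingredients are old. Relating category in function spaces to games with finite sets is an idea of Lutzer and McCoy [3] and Pytkeev [7]. Separating the points of a countable set by zero sets, and the case $S=T$ of the extension property below, appear in [4]. Condition (b) below reformulates the point-finiteness used in [5, 8]. The steps $(4)\Rightarrow(3)$ and $(2)\Rightarrow(1)$ are streamlined versions of those in [4].

## 2. The extension lemma

If continuous functions $f_m$ converge pointwise to $f$, and $C\subseteq\mathbb R$ is closed and nonempty, then
$$
f^{-1}(C)=\bigcap_{k\ge1}\ \bigcup_{m\ge k}\{x:\operatorname{dist}(f_m(x),C)<1/k\}.
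$$
Countable unions of cozero sets are cozero. So under a Baire-one function, preimages of closed sets are $\mathrm{Coz}_\delta$ and preimages of open sets are $F_\sigma$.

**Lemma.** *For a countable set $T\subseteq X$ the following are equivalent.*

*(a) $T$ is strongly $\mathrm{Coz}_\delta$-disjoint.*

*(b) $X$ is covered by countably many closed sets, each meeting $T$ in a finite set.*

*(c) If $S$ is countable and $T\subseteq S\subseteq X$, then every $u:S\to\mathbb R$ with $\sum_{s\in S\setminus T}|u(s)|<\infty$ extends to a Baire-one function on $X$.*

We call such countable sets *thin*. In (b), "closed" may clearly be replaced by "$F_\sigma$". By (b), finite sets and subsets of thin sets are thin.

*Proof.* (a)$\Rightarrow$(b). We may assume $T\ne\emptyset$. For $t\in T$, the $F_\sigma$-set $X\setminus\bigcup_{s\in T\setminus\{t\}}F_s$ meets $T$ only in $t$. These sets cover $X$ because the $F_s$ are pairwise disjoint.

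(b)$\Rightarrow$(c). Take closed sets $C_1\subseteq C_2\subseteq\cdots$ covering $X$, with each $T\cap C_k$ finite. Take finite sets $E_1\subseteq E_2\subseteq\cdots$ with union $S$. For $s\in T$, let $K_s$ be the union of the finitely many $C_k$ that omit $s$. For $s\in S\setminus T$, let $K_s=\emptyset$.

For $s\in S$ and $m\ge1$, choose a continuous $\psi_{s,m}:X\to[0,1]$ equal to $1$ at $s$ and to $0$ on the closed set $K_s\cup(E_m\setminus\{s\})$. Put
$$
\varphi_s=\sum_{m\ge1}2^{-m}\psi_{s,m},\qquad Z_s=\varphi_s^{-1}(1).
$$
Then $\varphi_s:X\to[0,1]$ is continuous and vanishes on $K_s$, and $Z_s\cap S=\{s\}$.

If $x\in C_k$, then $\varphi_s(x)=0$ for all $s\in T\setminus C_k$, so
$$
\sum_{s\in S}|u(s)|\,\varphi_s(x)\le\sum_{s\in T\cap C_k}|u(s)|+\sum_{s\in S\setminus T}|u(s)|<\infty .
$$
The powers $\varphi_s^{\,m}$ lie between $0$ and $\varphi_s$ and converge pointwise to the indicator $\mathbf 1_{Z_s}$. By dominated convergence for series,
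$$
\sum_{s\in E_m}u(s)\,\varphi_s^{\,m}\ \longrightarrow\ f:=\sum_{s\in S}u(s)\,\mathbf 1_{Z_s}\qquad(m\to\infty)
$$
at every point of $X$. The functions on the left are continuous, so $f\in B_1(X)$. Since $Z_s\cap S=\{s\}$, the function $f$ extends $u$.

(c)$\Rightarrow$(a). Take $S=T$, extend an injection $u:T\to\omega$ to some $f\in B_1(X)$, and put $F_t=f^{-1}(u(t))$. These sets are pairwise disjoint and $t\in F_t$. For $B\subseteq T$, the union $\bigcup_{t\in B}F_t=f^{-1}(u(B))$ is $\mathrm{Coz}_\delta$ because $u(B)$ is closed in $\mathbb R$. $\square$

## 3. Proof of the theorem

A *box* is a product $Q=\prod_{x\in X}I_x$ in which $I_x$ is a nondegenerate compact interval for $x$ in a finite set $\operatorname{supp}Q$, and $I_x=\mathbb R$ for all other $x$. Every box has nonempty interior in $\mathbb R^X$, and every nonempty open set contains a box. If $Q'\subseteq Q$ are boxes, then $\operatorname{supp}Q'\supseteq\operatorname{supp}Q$. A decreasing sequence of boxes has nonempty intersection, by the nested interval theorem in each coordinate.

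Note also that $B_1(X)$ is dense in $\mathbb R^X$, since continuous functions take arbitrary values on finite sets.

We prove $(5)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(5)$.

**$(5)\Rightarrow(4)$.** Since $B_1(X)$ is dense in $\mathbb R^X$ and is not Baire, there are a box $Q_0$ and dense open sets $U_n\subseteq\mathbb R^X$ with
$$
B_1(X)\cap Q_0\cap\bigcap_{n\in\omega}U_n=\emptyset. \tag{$*$}
$$
ONE builds boxes $Q_0\supseteq Q_1\supseteq\cdots$ during the play. Given $Q_n$ and $S_0,\dots,S_{2n}$, let $P_n$ be the box obtained from $Q_n$ by replacing the factor $\mathbb R$ at each $x\in S_{2n}\setminus\operatorname{supp}Q_n$ with the interval $[0,\,2^{-n}/|S_{2n}|]$. ONE picks a box $Q_{n+1}\subseteq P_n\cap U_n$ and plays
$$
S_{2n+1}=\operatorname{supp}Q_{n+1}\setminus(S_0\cup\dots\cup S_{2n}).
$$
By induction, $\operatorname{supp}Q_{n+1}=S_0\cup\dots\cup S_{2n+1}$.

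Consider a play following this strategy. Put $S=\bigcup_nS_n$ and $T=\bigcup_nS_{2n+1}$, and pick $u\in\bigcap_nQ_n$. For $n\ge1$ the set $S_{2n}$ misses $\operatorname{supp}Q_n$, so $u\in P_n$ gives $\sum_{x\in S_{2n}}|u(x)|\le2^{-n}$. Hence $\sum_{x\in S\setminus T}|u(x)|<\infty$.

If $T$ were thin, part (c) of the Lemma would give $f\in B_1(X)$ agreeing with $u$ on $S$. Since $S$ contains the support of every $Q_n$, we would have
$$
f\in\bigcap_nQ_n\subseteq Q_0\cap\bigcap_nU_n,
$$
contrary to $(*)$. So $T$ is not thin, and ONE wins.

**$(4)\Rightarrow(3)$.** Let $\sigma$ be a winning strategy. Then $X$ is infinite, because finite sets are thin. Choose finite subsets $A_0\subsetneq A_1\subsetneq\cdots$ of $X$ such that
$$
\sigma(S_0,\dots,S_{2k})\subseteq A_{n+1}
$$
whenever $k\le n$ and $S_0,\dots,S_{2k}$ are pairwise disjoint subsets of $A_n$. This is possible because there are only finitely many such positions for each $n$. Put $\Delta_n=A_{n+1}\setminus A_n$.

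Given $n_0<n_1<\cdots$, consider the play in which ONE follows $\sigma$ and $S_{2k}=A_{n_k}\setminus\bigcup_{i<2k}S_i$ for all $k\ge0$. Since $k\le n_k$, induction gives
$$
S_0\cup\dots\cup S_{2k}=A_{n_k}\qquad\text{and}\qquad S_{2k+1}\subseteq\Delta_{n_k}\subseteq A_{n_{k+1}} .
$$
ONE wins, so $\bigcup_kS_{2k+1}$ is not thin. Neither is its superset $\bigcup_k\Delta_{n_k}$.

**$(3)\Rightarrow(2)$.** Let $(\Delta_n)$ witness (3). If it does not witness (2), there are $f\in B_1(X)$ and $n_0<n_1<\cdots$ with $|f|\ge k$ on $\Delta_{n_k}$. The $F_\sigma$-sets $\{x:|f(x)|<j\}$, $j\in\omega$, cover $X$, and each meets $\bigcup_k\Delta_{n_k}$ in a finite set. So this union is thin, a contradiction.

**$(2)\Rightarrow(1)$.** The closed sets
$$
H_m=\Big\{f\in\mathbb R^X:\ \min_{x\in\Delta_n}|f(x)|\le m\text{ for all }n\Big\},\qquad m\in\omega,
$$
cover $B_1(X)$. No box lies in $H_m$: its support misses some $\Delta_n$, so it contains a function equal to $m+1$ on $\Delta_n$. Thus $H_m$ is nowhere dense in $\mathbb R^X$, and its trace on the dense subspace $B_1(X)$ is nowhere dense there.

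**$(1)\Rightarrow(5)$.** A nonempty meager space is not Baire. $\blacksquare$

## 4. Other forms of the statement

Nothing in this section is used above.

**The Banach–Mazur game.** In the game $G_I(Y)$ on a nonempty space $Y$, two players alternately choose decreasing nonempty open sets. ONE moves first and wins if the intersection is empty. Oxtoby's theorem [6] says that $Y$ is Baire if and only if ONE has no winning strategy. The additional clause about $G_I(B_1(X))$ listed in [4] is exactly this general theorem for $Y=B_1(X)$.

**The blockwise definition.** In [4], a disjoint sequence $(\Delta_n)$ of nonempty finite sets is also called strongly $\mathrm{Coz}_\delta$-disjoint if there are pairwise disjoint sets $G_n\supseteq\Delta_n$ such that the union of every subfamily is $\mathrm{Coz}_\delta$. This is the same notion. Given such sets, the $F_\sigma$-sets $X\setminus\bigcup_{m\ne n}G_m$ witness (b) for $\bigcup_n\Delta_n$. Conversely, given (a), take $G_n=\bigcup_{t\in\Delta_n}F_t$.

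**Property $(\kappa)$.** A space has property $(\kappa)$ [8] if every disjoint sequence of nonempty finite sets has a subsequence with a point-finite family of open neighborhoods. We also recover the following result of [5].

**Corollary.** *$B_1(X)$ is Baire if and only if $X$ has property $(\kappa)$.*

*Proof.* Let $(\Delta_n)$ be a disjoint sequence of nonempty finite sets with union $T$. By the Theorem, it suffices to show that $T$ is thin if and only if there is a point-finite sequence of open sets $V_n\supseteq\Delta_n$.

Given such $V_n$, the closed sets $X\setminus\bigcup_{n\ge k}V_n$ witness (b). Conversely, let $C_1\subseteq C_2\subseteq\cdots$ witness (b), and let $V_n$ be the complement of the union of the finitely many $C_k$ that miss $\Delta_n$. A point of $C_k$ can lie in $V_n$ only if $\Delta_n$ meets $C_k$, and this happens for only finitely many $n$. $\square$
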